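# Logarithmic entropy plateau, loss of coherence, and delay of statistical relaxation in the interaction quench of trapped bosons

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the entropy produced when $N$ condensed bosons in a one-dimensional harmonic trap are suddenly given a contact repulsion of strength $\lambda$. For ten bosons in six orbitals, Lode, Chakrabarti and Kota found that the many-body entropies approach the values of the Gaussian orthogonal ensemble (GOE). We treat the Schrödinger equation without truncation and prove bounds that hold for every particle number and interaction strength. For $\lambda$ of order $N$ and fixed times between refocusings of the cloud, the occupation entropy lies between $\frac12\ln N-O(1)$ and $\ln N+O(1)$. It therefore exceeds the GOE value of any fixed number of orbitals, but reaches at most half of the value allowed by the energy. For very strong repulsion, including the hard-core limit, it equals $\ln N+O(1)$. The cloud keeps breathing at full amplitude, which excludes statistical relaxation, up to times of order $\lambda^{3/2}N^{-1/2}$. The parameter that bounds the entropy from below also bounds the first-order coherence from above.

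## I. Introduction

Whether an isolated gas relaxes after a quench is often judged by its entropy. Lode, Chakrabarti and Kota [1] studied this question for trapped bosons with the multiconfigurational time-dependent Hartree method for bosons (MCTDHB). With $N=10$ particles in $M=6$ orbitals, they saw the occupation entropy saturate near $\ln M$. The information entropy saturated near $\ln(0.48D)$, where $D=\binom{N+M-1}{N}$. They read these GOE values as a sign of statistical relaxation, attributed the remaining deviation to the finite coupling, and observed an accompanying loss of coherence.

The same diagnostics have since been applied to long-range interactions [2–4]. In Ref. [4] the occupations approach $1/M$ for each $M$ from 7 to 10. Since the GOE values depend on the truncation, and convergence in $M$ is hard to certify [5], the behavior of the exact entropies has remained open.

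Analytical results exist mainly for integrable cases. The homogeneous quench has been solved for infinite [6,7] and finite [8] coupling. For the trapped hard-core gas, Collura, Kormos and Calabrese [9] obtained the density and the fermionic correlator and showed that the motion is periodic. These quantities do not determine the bosonic occupations. At finite coupling the trap breaks integrability, and the resulting relaxation has been estimated by few-body and hydrodynamic arguments [10].

In the present work we prove two-sided bounds on the occupation entropy of the nonintegrable trapped gas, determine it up to an additive constant at very strong coupling, and bound the relaxation time from below. To our knowledge, no such results were available for this quench.

Several of our tools have precedents. We use the pseudo-conformal identity [11], interaction Morawetz estimates [12], a standard substitution in virial forms [13], and local exclusion [14]. That a sharp collective observable limits coherence goes back to Ref. [15], and the center of mass serves as a convergence test in Ref. [5]. The pairing of opposite momenta is known for homogeneous quenches [8,16], and our use of it resembles number rigidity [17]. The new steps are a Morawetz inequality that becomes stronger as $\lambda$ grows, a quantitative form of the pairing in the trap, and their conversion into entropy bounds.

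Section II introduces the model and the quantities of interest. Section III treats the entropies, Sec. IV the coherence, and Sec. V concludes. The appendices prove three lemmas.

## II. Methodology

### A. Hamiltonian and basic estimates

For $N\ge2$ and $t\geq0$ we consider

$$
\hat H=\sum_{i=1}^N\frac{p_i^2+x_i^2}{2}+\lambda\sum_{i<j}\delta(x_i-x_j),\qquad
\Psi(0)=\prod_i\pi^{-1/4}e^{-x_i^2/2}. \tag{1}
$$

The Hamiltonian is defined by its quadratic form. We write $W(t)$ for the mean interaction energy. The total energy is $NK^2/2$, where

$$
K^2=1+\frac{\lambda(N-1)}{\sqrt{2\pi}}. \tag{2}
$$

As $\lambda\to\infty$, the state converges in norm to the hard-core solution, by monotone convergence of forms [18]. That solution is $\Psi_\infty(t)=A\,U_t^{\otimes N}A\Psi(0)$, with $A=\prod_{i<j}\mathrm{sgn}(x_j-x_i)$ and $U_t$ the oscillator propagator [19]. Throughout, $C$ denotes absolute constants and $s=|\sin t|$.

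The center of mass separates and stays in its ground state. Hence, for all $\lambda$ and $t$,

$$
X=\sum_i x_i\quad\text{is Gaussian with mean }0\text{ and variance }N/2. \tag{3}
$$

We also use the rotating momenta $P_i=p_i\sin t-x_i\cos t$, and define $q(t)\geq0$ by

$$
\tfrac12Nq^2=\tfrac12\sum_i\|P_i\Psi\|^2+s^2W. \tag{4}
$$

**Lemma 1** (Appendix A). *Let $v(t)=1+5(N/\lambda)(1+t/\pi)$. For $t\le\pi$, replace this value by $\sqrt K$ if that is smaller. Then $q(t)\le v(t)$ for $0<\lambda\le\infty$. Moreover, for $\lambda\ge1$,*

$$
\|\Psi_\lambda(t)-\Psi_\infty(t)\|\le CN^{5/4}\lambda^{-1/4}(1+t)^{1/2}. \tag{5}
$$

For $s\ne0$ we set

$$
u=\frac vs,\qquad \eta=\frac{u\,(1+u/\lambda)}{\sqrt N}. \tag{6}
$$

**Lemma 2** (Appendix B). *Divide the line into cells of length $\ell$, and let $N_c$ count the particles in cell $c$. Then*

$$
\sum_c\langle N_c^2\rangle\le N\left[1+18u^2(\ell^2+\ell/\lambda)\right]. \tag{7}
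$$

### B. Quantities of interest

#### 1. Many-body entropies

Let $\bar n_1\ge\bar n_2\ge\dots$ be the eigenvalues of the normalized one-body density matrix $\gamma=\rho^{(1)}/N$. Let $C_{\vec n}$ be the coefficients of $\Psi$ in a basis of permanents. As in Ref. [1],

$$
S^{occu}=-\sum_j\bar n_j\ln\bar n_j,\qquad S^{info}=-\sum_{\vec n}|C_{\vec n}|^2\ln|C_{\vec n}|^2 .
$$

The second entropy depends on the orbitals. We evaluate it in the natural orbitals.

Let $\mathsf H$ denote Shannon entropy, let $c$ be the cell containing $x_1$, and let $z=(x_2,\dots,x_N)$. A measurement of $z$ prepares an ensemble of states of particle 1 with average $\gamma$. Holevo's bound [20] therefore gives

$$
S^{occu}\ge \mathsf H(c)-\mathsf H(c\,|\,z). \tag{8}
$$

The cell probabilities are $\pi_c=\langle N_c\rangle/N$, so

$$
e^{-\mathsf H(c)}\le\sum_c\pi_c^2\le N^{-2}\sum_c\langle N_c^2\rangle. \tag{9}
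$$

For an integer random variable $n$ and any $m\ge1$, comparison with the distribution proportional to $(1+|n|/m)^{-2}$ gives

$$
\mathsf H(n)\le\ln(3m)+2\,\mathbb E\ln(1+|n|/m). \tag{10}
$$

#### 2. Correlation functions and coherence

Let $\rho$ be the density and $g^{(1)}(x,x')=\rho^{(1)}(x|x')/\sqrt{\rho(x)\rho(x')}$. We measure coherence by the average

$$
\mathcal C(t)=\frac1{N^2}\iint\rho(x)\rho(x')\,|g^{(1)}(x,x')|^2\,dx\,dx'=\sum_j\bar n_j^2. \tag{11}
$$

It equals one at $t=0$.

## III. Entropy production after the quench

### A. Arbitrary interaction strength

**Theorem 1.** *For all $N\ge2$, $0<\lambda<\infty$ and $t\ge0$,*

$$
\ln\frac1\eta-6\;\le\; S^{occu}(t)\;\le\;1+\ln(Kv), \tag{12}
$$

$$
S^{info}(t)\le N\left[3+\ln\left(1+\frac{Kv}{N}\right)\right], \tag{13}
$$

$$
\left|\sqrt{\langle x_1^2\rangle}-K|\sin t|\right|\le2v. \tag{14}
$$

*The lower bound in (12) is understood for $s\neq0$.*

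We discuss three consequences before giving the proof.

*Entropy is produced.* For $0<t<\pi$ and $\lambda\ge1$,

$$
S^{occu}(t)\ge\beta\ln\min(\lambda,N)+2\ln s-C. \tag{15}
$$

Here $\beta=1/2$ if $\lambda\le N^{1/3}$ or $\lambda\ge N$, and $\beta=1/6$ in between. This follows from Lemma 1 in three ranges:

- For $\lambda\le N^{3/5}$, $v^2\le K\le\sqrt{\lambda N}$ gives $s^2\eta\le(\lambda/N)^{1/4}+\lambda^{-1/2}$.
- For $N^{3/5}\le\lambda\le N$, $v\le11N/\lambda$ gives $s^2\eta\le C\sqrt N/\lambda\le C\lambda^{-1/6}$.
- For $\lambda\ge N$, $v\le11$ gives $s^2\eta\le C/\sqrt N$.

*The entropies stay on a plateau.* The strong quenches of Ref. [1] have $\lambda/N=1$ and $1.5$. At fixed $\lambda/N$ and fixed $t\notin\pi\mathbb Z$, Theorem 1 gives

$$
\tfrac12\ln N-O(1)\le S^{occu}\le\ln N+O(1),\qquad S^{info}=O(N). \tag{16}
$$

The GOE value $\ln M$ is thus too small for any fixed $M$ once $N$ is large. The energy, on the other hand, gives access to $M\simeq K^2$ oscillator levels. For this $M$ the GOE values are $2\ln N+O(1)$ and at least $N\ln N-O(N)$, and both are too large.

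*Relaxation is delayed.* Suppose $K\gg1$. Then $v\ll K$ as long as

$$
1+t\ll t_*=\frac{\lambda K}{N}\sim\frac{\lambda^{3/2}}{\sqrt N}. \tag{17}
$$

During this time, by (14), the width oscillates between $K$ and a much smaller value, so no stationary ensemble describes the state. By (12), $S^{occu}$ also stays far below $\ln K^2$. For $\lambda\sim N$, statistical relaxation therefore takes at least of order $N$ trap periods.

**Proof of Theorem 1.** Choose $\ell=1/u$. Equations (7) and (9) give

$$
e^{-\mathsf H(c)}\le\sum_c\pi_c^2\le\frac{19(1+u/\lambda)}{N}. \tag{18}
$$

Let $c_0(z)$ be the cell containing $-\sum_{j\ge2}x_j$. Then $|c-c_0|\le1+u|X|$. By (3) and $u\ge1$, we have $\mathbb E|c-c_0|\le u\sqrt{2N}$. Equation (10) with $m=u\sqrt{2N}$ and Jensen's inequality give

$$
\mathsf H(c|z)\le\mathsf H(c-c_0)\le\ln(17u\sqrt N).
$$

Since $19\cdot17<e^6$, Eq. (8) yields the lower bound in (12).

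Next, let $Y=x_1\sin t+p_1\cos t$ and $P=P_1$. Then $[Y,P]=i$ and

$$
\langle Y^2\rangle+\langle P^2\rangle=K^2-\frac{2W}N,\qquad \langle P^2\rangle+\frac{2s^2W}N=q^2\le v^2. \tag{19}
$$

The oscillator $h_*=P^2/2v^2+Y^2/2K^2$ has levels $(j-\frac12)/\nu$, where $\nu=Kv$, and $\mathrm{tr}\,\gamma h_*\le1$. The Gibbs variational principle gives

$$
S^{occu}\le1+\ln\mathrm{tr}\,e^{-h_*}=1-\ln\left[2\sinh(1/2\nu)\right]\le1+\ln\nu .
$$

Ky Fan's principle gives $\sum_j\bar n_j(j-\frac12)/\nu\le1$. Under $|C_{\vec n}|^2$, the occupation $n_j$ has mean $N\bar n_j$. Compare this distribution with the product distribution proportional to $\exp(-\sum_j\epsilon_jn_j)$, where $\epsilon_j=(j-\frac12)/\nu+\alpha$ and $\alpha>0$. This yields

$$
S^{info}\le N(1+\alpha)+\sum_{m\ge1}\frac{e^{-m\alpha}}{2m\sinh(m/2\nu)}\le N(1+\alpha)+\frac{\pi^2}{6}\nu e^{-\alpha}.
$$

The choice $\alpha=\ln(1+\nu/N)$ proves (13).

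Finally, (19) implies $K^2s^2-v^2\le s^2\langle Y^2\rangle\le K^2s^2$. Since $x_1=Y\sin t-P\cos t$, the triangle inequality gives (14). ∎

### B. Very strong repulsion

We now determine the entropy in the limit in which Ref. [1] expected the GOE value to be attained.

**Theorem 2.** *Let $t\notin\pi\mathbb Z$ and $N^6(1+t)^3\le\lambda\le\infty$. Then*

$$
\ln(N\sin^2t)-C\le S^{occu}(t)\le\ln\left(N+\frac1{|\sin t|}\right)+C. \tag{20}
$$

Thus $S^{occu}=\ln N+O(1)$ away from the refocusing times. For $\lambda=\infty$ the initial state recurs at $t\in\pi\mathbb Z$, where $S^{occu}=0$. The plateau is therefore not a thermal one.

The lower bound improves on (12) because the expanded cloud is nearly mirror symmetric in each single measurement. Put $y_i=x_i/\sin t$.

**Lemma 3** (Appendix C). *For $\lambda=\infty$, $N\ge4$, $|r|\le1/4$ and $L>0$,*

$$
\Big\langle\Big(\sum_i\sin ry_i\Big)^2\Big\rangle\le\frac{CNr^2}{s^2},\qquad \mathbb P(|y_1|>L)\le\frac{4(N+1/s)}{L}. \tag{21}
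$$

*The second bound holds for all $N\geq2$.*

Removing one particle spoils this symmetry, so the other particles reveal its position.

**Proof of Theorem 2.** Under the hypothesis, $v\le C$. By (5),

$$
\varepsilon:=\|\Psi_\lambda-\Psi_\infty\|\le C\lambda^{-1/24}\le CN^{-1/4}.
$$

For the lower bound we may assume $N\ge4$ and $Ns^2\ge1$. We use unit cells in $y$, that is, $\ell=s$. Then (7) and (9) give

$$
\sum_c\langle N_c^2\rangle\le CN,\qquad \mathsf H(c)\ge\ln N-C. \tag{22}
$$

*Step 1: an asymmetry field.* Define

$$
h(\xi)=\int_{|\xi|}^\infty\zeta\left(\frac{\sin(\zeta/16)}{\zeta/16}\right)^4d\zeta .
$$

This function is even, integrable and strictly decreasing in $|\xi|$. Its Fourier transform is supported in $[-\frac14,\frac14]$. For $\delta\ge1$ let

$$
G_\delta(\xi)=\sum_i\left[h\left(\frac{\xi-y_i}{\delta}\right)-h\left(\frac{\xi+y_i}{\delta}\right)\right].
$$

The Fourier transform of $G_\delta$ is $-2i\delta\,\hat h(\delta r)\sum_i\sin ry_i$. For $\lambda=\infty$, Plancherel's theorem and (21) therefore give

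$$
\Big\langle\int G_\delta^2\,d\xi\Big\rangle\le\frac{CN}{s^2\delta}. \tag{23}
$$

Set $\Delta_d(\zeta)=h(\zeta-d/2)-h(\zeta+d/2)$, and let $b_0>0$ be its minimum over $\zeta,d\in[1,2]$. Call particle $i$ *$\delta$-bad* if

$$
\int_{|\xi-y_i|\le3\delta}G_\delta^2\,d\xi\ge b_0^2\delta/4 .
$$

Each point $\xi$ lies within $3\delta$ of at most $8\delta$ cells. Hence at most $32b_0^{-2}\int G_\delta^2$ cells contain a bad particle. By Cauchy–Schwarz, (22) and (23), the mean number of bad particles at $\lambda=\infty$ is at most $CN/(s\sqrt\delta)$. Probabilities in $\Psi_\lambda$ and $\Psi_\infty$ differ by at most $2\varepsilon$, so

$$
\mathbb P(\text{particle 1 is }\delta\text{-bad})\le\frac{C}{s\sqrt\delta}+2\varepsilon. \tag{24}
$$

*Step 2: two possible positions.* Draw $z$ from its marginal distribution. Then draw $y$ and $y'$ independently from the conditional distribution of $y_1$ given $z$. Both resulting configurations have the true $N$-particle distribution.

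Suppose $\delta\le|y-y'|<2\delta$. After an exchange and a global reflection if necessary, we can write $y=(m+d/2)\delta$ and $y'=(m-d/2)\delta$, with $m\ge0$ and $d\in[1,2)$. At $\xi=\delta\zeta$, the fields of the two configurations differ by

$$
\Delta_d(\zeta-m)+\Delta_d(\zeta+m).
$$

Since $\Delta_d\ge0$ on $[0,\infty)$, this difference is at least $b_0$ for $\zeta\in[m+1,m+2]$. The corresponding interval of $\xi$ has length $\delta$ and lies within $3\delta$ of both $y$ and $y'$. Particle 1 is therefore $\delta$-bad in at least one of the two configurations.

For $k\ge0$, let $w_k$ be the probability that $2^k\le s^2|y-y'|<2^{k+1}$. Equation (24) with $\delta=2^k/s^2$ gives

$$
w_k\le C2^{-k/2}+4\varepsilon .
$$

Also, $(y-y')\sin t$ is the difference of two variables distributed as in (3). Chebyshev's inequality thus gives $w_k\le2N4^{-k}$. Using the first bound for $k\le\log_2N$ and the second for larger $k$, we obtain

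$$
\mathbb E\ln(1+s^2|y-y'|)\le\ln2+\sum_k(k+2)w_k\le C+C\varepsilon\ln^2N\le C .
$$

Let $c'$ be the cell of $y'$. Conditional independence and (10) with $m=s^{-2}$ give

$$
\mathsf H(c|z)=\mathsf H(c|z,c')\le\mathsf H(c-c')\le\ln s^{-2}+C .
$$

Together with (8) and (22), this proves the lower bound.

*Step 3: the upper bound.* Let $R=N+1/s$ and $f=\ln(1+|y_1|/R)$. The operators $y_1$ and $P$ form a canonical pair. The Gibbs principle and the Golden–Thompson inequality [21] give

$$
S^{occu}\le2\langle f\rangle+\frac{\langle P^2\rangle}{2v^2}+\ln\iint e^{-2f-P^2/2v^2}\frac{dy_1\,dP}{2\pi}\le2\langle f\rangle+\ln R+C .
$$

The tail bound in (21) gives $\|f\Psi_\infty\|\le C$. For finite $\lambda$, we have $f\le\ln(e+|x_1|)$ and $\langle x_1^2\rangle\le K^2$. Since $\ln^2(e+x)$ is concave for $x\ge0$, this gives $\|f\Psi_\lambda\|\le\ln(e+K)$. Therefore

$$
\langle f\rangle_\lambda\le\langle f\rangle_\infty+\varepsilon\left(\|f\Psi_\lambda\|+\|f\Psi_\infty\|\right)\le C+C\lambda^{-1/24}\ln\lambda\le C. \qquad ∎
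$$

## IV. Coherence and its relation to the entropy

Reference [1] observed that entropy production and loss of coherence occur together. In the exact dynamics both are controlled by $\eta$.

**Theorem 3.** *For all $N\ge2$, $0<\lambda\le\infty$, $t\ge0$ and $L>0$,*

$$
\frac1{N^2}\iint_{|x-x'|>L}\rho(x)\rho(x')|g^{(1)}(x,x')|^2\,dx\,dx'\le4e^{-L^2/4N}. \tag{25}
$$

*If $\eta\le1$, then*

$$
e^{-S^{occu}}\le\mathcal C\le C\eta\sqrt{\ln(e/\eta)}. \tag{26}
$$

**Proof.** We have $\gamma(x,x')=\int\Psi(x,z)\Psi^*(x',z)\,dz$. If $|x-x'|>L$, then for each $z$ at least one of the two configurations has $|X|>L/2$. Let $\bar\rho=\rho/N$, and let $\rho_>$ be the density of $x_1$ restricted to the event $|X|>L/2$. Cauchy–Schwarz gives

$$
|\gamma(x,x')|^2\le2\rho_>(x)\bar\rho(x')+2\bar\rho(x)\rho_>(x').
$$

By (3), $\int\rho_>\le e^{-L^2/4N}$, which proves (25).

For $|x-x'|\le L$, use $|g^{(1)}|\le1$ and cells of length $1/u$. This region contributes at most $(2uL+3)\sum_c\pi_c^2$ to $\mathcal C$. Insert (18), add (25), and choose $L=2\sqrt{N\ln(e/\eta)}$. This proves the upper bound in (26). The lower bound is Jensen's inequality. ∎

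For $\lambda\ge N$ and fixed $t\notin\pi\mathbb Z$, we obtain $\mathcal C=O(\sqrt{\ln N/N})$. The condensate fraction $\bar n_1\le\sqrt{\mathcal C}$ then vanishes as $N\to\infty$.

The theorem also limits every truncated calculation. Let $\Psi_M$ be any normalized state built from $M$ orbitals, and let $\Pi$ project onto their span. Then

$$
|\langle\Psi_M|\Psi(t)\rangle|^2\le\mathrm{tr}\,\Pi\gamma\le\sqrt{M\mathcal C}. \tag{27}
$$

In the regime just described, an overlap of order one requires $M\gtrsim\sqrt{N/\ln N}$, however the orbitals are optimized.

## V. Conclusions

We have bounded the entropies and the coherence of the quenched trapped Bose gas without truncating its Hilbert space. The entropy production and loss of coherence reported in Ref. [1] are properties of the exact dynamics. For large $N$, however, the strong-coupling plateau is set by the particle number: it is of order $\ln N$ for $\lambda\sim N$, and it equals $\ln N+O(1)$ for very strong repulsion. Saturation at $\ln M$ for fixed $M$ then reflects the exhaustion of the basis. It does not establish statistical relaxation, which cannot occur before times of order $\lambda^{3/2}N^{-1/2}$.

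Several questions remain open. For $\lambda\sim N$, our bounds on $S^{occu}$ differ by a factor of two, and we do not expect the threshold $N^6$ in Theorem 2 to be optimal. For $S^{info}$ we have proved only an upper bound. We have not shown that the gas does relax after $t_*$. Finally, although the inequalities hold for every $N$, their constants are too large to test the ten-particle curves of Ref. [1] numerically.

## Appendix A: Proof of Lemma 1

*Regularization.* Let $\lambda<\infty$. Replace $\lambda\delta(r)$ by $V_n(r)=\lambda nV(nr)$, where $V\ge0$ is smooth, even, compactly supported, nonincreasing in $|r|$, and has unit integral. The solution is then a Schwartz function, which justifies the calculations below.

The pair density $\langle\delta(x_i-x_j-r)\rangle$ is $\frac12$-Hölder continuous in $r$, with constant at most $C\|\Psi\|_{H^1}^2$. The regularized forms therefore converge in norm on the form domain, and the solutions converge in $L^2$. Energy conservation upgrades this to convergence in the form norm, with a bound uniform in time. All time-integrated relations below thus pass to the limit.

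*Pseudo-conformal identity.* Let $Q=Nq^2/2$, so that $Q(0)=N/4$. The $P_i$ are conserved without interaction. Direct differentiation gives

$$
\dot Q=\sin t\cos t\sum_{i<j}\big\langle(2V_n+rV_n')(x_i-x_j)\big\rangle\;\longrightarrow\;\sin t\cos t\;W. \tag{A1}
$$

Since $W\le NK^2/2$, we have $q^2\le(1+K^2s^2)/2\le1$ until $\sin t=1/K$. From then until $t=\pi/2$, the bound $W\le Q/s^2$ shows that $Q/s$ is nonincreasing. On $[\pi/2,\pi]$, $Q$ itself is nonincreasing. Hence $q^2\le K$ on $[0,\pi]$.

*Morawetz inequality.* Let $a=\lambda/2$, and define

$$
w(r)=|r|+\frac{e^{-a|r|}}a,\qquad \Phi=\sum_{i<j}w(x_i-x_j),\qquad I=\langle\Phi\rangle,\qquad Z=\langle x\cdot\nabla\Phi\rangle .
$$

Here $|w'|\le1$, $w''=ae^{-a|r|}$, and $0\le w-rw'\le1/a$. Thus $0\le I-Z\le N^2/\lambda$. The virial identity reads

$$
\ddot I+Z=\int\nabla\Psi^*\cdot(\mathrm{Hess}\,\Phi)\nabla\Psi-\frac14\langle\Delta^2\Phi\rangle-\sum_{i<j}\big\langle V_n'(x_i-x_j)(\partial_i-\partial_j)\Phi\big\rangle .
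$$

For a pair with separation $r=x_i-x_j$,

$$
(\partial_i-\partial_j)\Phi=2w'(r)+\sum_{k\ne i,j}\left[w'(x_i-x_k)-w'(x_j-x_k)\right].
$$

Each bracket has the sign of $r$, because $w$ is convex. Since $-V_n'$ also has this sign, the brackets contribute nonnegative terms and can be dropped. The remaining term $-2V_n'w'$ tends to $2a\lambda\,\delta(r)$.

For the kinetic terms, let $\psi(r)$ be $\Psi$ with the pair's center and all other coordinates fixed. We have $w''''=a^3e^{-a|r|}-2a^2\delta(r)$. Integration by parts gives

$$
\int\left(4w''|\psi'|^2-w''''|\psi|^2\right)dr=4a\int\left|\left(e^{-a|r|/2}\psi\right)'\right|^2dr-2a^2|\psi(0)|^2 .
$$

The total coefficient of the contact term is $2a(\lambda-a)=\lambda^2/2$. Consequently, in the sense of distributions in time,

$$
\ddot I+I\ge\frac\lambda2\,W. \tag{A2}
$$

*Growth of $q$.* Put $B=\dot I\sin t-I\cos t$, so that $\dot B=(\ddot I+I)\sin t$. Since $|\partial_i\Phi|\le N$,

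$$
|B|=\Big|\sum_i\mathrm{Re}\,\langle(\partial_i\Phi)\Psi|P_i\Psi\rangle-(I-Z)\cos t\Big|\le N^2q+\frac{N^2}\lambda .
$$

Let $k\pi\le t\le(k+1)\pi$ and $q_k=q(k\pi)$. Equations (A1) and (A2) give

$$
\frac N2(q^2-q_k^2)\le\int_{k\pi}^t|\sin\tau|\,W\,d\tau\le\frac{2N^2}{\lambda}\left(q+q_k+\frac2\lambda\right).
$$

With $\kappa=N/\lambda$ and $N\ge2$, this implies $(q-2\kappa)^2\le(q_k+2\kappa)^2+4\kappa^2$. Hence $q\le q_k+5\kappa$. Since $q_0=1/\sqrt2$, induction on $k$ proves $q\le v$.

For $\lambda=\infty$, the $P_i$ are conserved in the fermionic evolution. For $s\neq0$ the fermionic wave function is locally $H^1$ and vanishes at coincidences, so multiplication by $A$ preserves $\|P_i\Psi\|$. Thus $q^2=1/2$, with $W=0$.

*Comparison with the hard-core gas.* For $\lambda\ge1$, energy conservation gives $|\dot I|\le N^2K$ and $I\le2N^2K$. Integrating (A2) and using $K^2\le\lambda N$ yields

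$$
\int_0^tW_\lambda\,d\tau\le CN^{5/2}\lambda^{-1/2}(1+t).
$$

By Cauchy–Schwarz for the contact form,

$$
\left|\frac d{dt}\langle\Psi_\lambda|\Psi_{2\lambda}\rangle\right|\le\sqrt{W_\lambda W_{2\lambda}/2}.
$$

Therefore $\|\Psi_\lambda-\Psi_{2\lambda}\|^2\le\int_0^t(W_\lambda+W_{2\lambda})\,d\tau$. Summing the norms over $\lambda,2\lambda,4\lambda,\dots$ proves (5). ∎

## Appendix B: Proof of Lemma 2

Let $F=|\Psi|$. The diamagnetic inequality $|P_i\Psi|\ge s|\partial_iF|$ and Lemma 1 give

$$
\mathcal E:=\tfrac12\int|\nabla F|^2+W\le\tfrac12Nu^2 .
$$

Fix a cell $c$, and consider the region where a given set of $m\ge2$ particles occupies it. Divide the cell into $\lfloor m/2\rfloor$ equal subcells, of length $b\le3\ell/m$. Split the region into boxes $\Omega$ that specify the subcell of each of these particles. In every box, at least $m/2$ particles share their subcell with another particle.

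If $i$ and $j$ share a subcell, integrating $\partial_iF$ from $x_j$ to $x_i$ gives

$$
\int_\Omega F^2\le2b\int_\Omega\delta(x_i-x_j)F^2+2b^2\int_\Omega|\partial_iF|^2 .
$$

Within each multiply occupied subcell, choose the partners $j$ cyclically, so that each pair occurs at most twice. Summing over $i$ yields

$$
\frac m2\int_\Omega F^2\le4\left(b^2+\frac b\lambda\right)\mathcal E_c(\Omega)\le\frac{18}m\left(\ell^2+\frac\ell\lambda\right)\mathcal E_c(\Omega).
$$

Here $\mathcal E_c(\Omega)$ is the part of $\mathcal E$ due to the particles in cell $c$, integrated over $\Omega$. For $\lambda=\infty$ the contact integrals vanish and the same bound holds.

Sum over boxes, particle sets and cells, and use $N_c^2=N_c$ when $N_c\le1$. The result is $\sum_c\langle N_c^2\rangle\le N+36(\ell^2+\ell/\lambda)\mathcal E$, which implies (7). ∎

## Appendix C: Proof of Lemma 3

We have $U_t^\dagger xU_t/\sin t=p+x\cot t$. The $y_i$ are therefore distributed as the momenta in the antisymmetric state

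$$
\Psi_F=A\prod_i\varphi(x_i),\qquad \varphi(x)=\pi^{-1/4}e^{-(1-i\cot t)x^2/2},\qquad \|\varphi'\|^2=\frac1{2s^2}.
$$

In this state the $x_i$ are independent, with distribution $d\mu=|\varphi|^2dx$. For $r>0$ define

$$
J_x=(x,x+r),\qquad a(x)=\mu(J_x)\le r/\sqrt\pi,\qquad k(x)=\frac{\varphi(x+r)}{\varphi(x)}-1 .
$$

Then $\|k\|_\mu^2=\|\varphi(\cdot+r)-\varphi\|^2\le r^2/2s^2$.

*A cancellation.* Let $\sigma_i$ and $\tilde\sigma_i$ be the parities, $\pm1$, of the numbers of particles in $(x_i,x_i+r)$ and $(x_i-r,x_i)$. Translating particle $i$ gives

$$
e^{irp_i}\Psi_F=\sigma_i\,[1+k(x_i)]\,\Psi_F ,
$$

and the opposite translation gives the analogous expression with $\tilde\sigma_i$ and $-r$.

Slide a window of length $r$ across the line. Its parity starts and ends at $+1$. It changes by $-2\tilde\sigma_i$ when particle $i$ enters, and by $2\sigma_i$ when that particle leaves. Hence $\sum_i\sigma_i=\sum_i\tilde\sigma_i$ almost everywhere.

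Put $T(x_1,\dots,x_N)=\sum_i\sigma_ik(x_i)$. Since $\varphi$ is even, the identity just proved gives

$$
2i\sum_i\sin(rp_i)\,\Psi_F=[T(x)-T(-x)]\,\Psi_F .
$$

The variables $T(x)$ and $T(-x)$ have the same distribution. The first expectation in (21) is therefore at most $\mathrm{Var}\,T$.

*The variance.* Independence gives

$$
\mathrm{Var}\,T\le N\|k\|_\mu^2+N(N-1)\iint k(x)k^*(x')\,\Gamma(x,x')\,d\mu\,d\mu',
$$

where

$$
\Gamma=\pm\left[1-2\mu(J_x\triangle J_{x'})\right]^{N-2}-\left[(1-2a)(1-2a')\right]^{N-1}.
$$

Here $a'=a(x')$, the symbol $\triangle$ denotes symmetric difference, and the sign is negative exactly when $|x-x'|<r$. For $r\le1/4$ we have $a+a'<1/2$, so both brackets lie in $[0,1]$.

If $|x-x'|<r$, then $a+a'\ge\mu(J_x\triangle J_{x'})\ge\mu([x,x'])$, where $[x,x']$ is the interval between the two points. Thus

$$
|\Gamma|\le2e^{-2(N-2)\mu([x,x'])} .
$$

The integral of this bound over $d\mu(x')$ is at most $2/(N-2)$.

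If $|x-x'|\ge r$, the windows are disjoint. The second bracket equals $\omega=(1-2a)(1-2a')\le e^{-2(a+a')}$, and the first equals $\omega-4aa'$. For $N\geq4$ it follows that

$$
|\Gamma|\le(N-2)(a+a')^2e^{-2(N-3)(a+a')}+(1-\omega)\omega^{N-2}\le\frac CN .
$$

Consequently $\sup_x\int|\Gamma|\,d\mu'\le C/N$. Schur's test gives $\mathrm{Var}\,T\le CN\|k\|_\mu^2$, which proves the first bound in (21).

*The tail.* For every $r>0$, the characteristic function of $y_1$ is

$$
\chi(r)=\int\varphi^*(x)\varphi(x+r)\,[1-2a(x)]^{N-1}dx .
$$

It satisfies $|1-\chi(r)|\le r\|\varphi'\|+2Nr\le2(N+1/s)r$. The standard inequality

$$
\mathbb P(|y_1|>L)\le L\int_0^{2/L}[1-\mathrm{Re}\,\chi(r)]\,dr
$$

then proves the second bound. ∎

## References

[1] A. U. J. Lode, B. Chakrabarti, and V. K. B. Kota, Phys. Rev. A **92**, 033622 (2015); arXiv:1501.02611.

[2] S. Bera *et al.*, *Relaxation of Shannon entropy for trapped interacting bosons with dipolar interactions*, arXiv:1905.01075.

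[3] P. Molignini and B. Chakrabarti, arXiv:2405.14928.

[4] B. Chakrabarti, N. D. Chavda, and F. V. Prudente, arXiv:2507.03719.

[5] J. G. Cosme, C. Weiss, and J. Brand, arXiv:1510.07845.

[6] M. Kormos, M. Collura, and P. Calabrese, arXiv:1307.2142.

[7] J. De Nardis and J.-S. Caux, arXiv:1410.0620.

[8] J. De Nardis, B. Wouters, M. Brockmann, and J.-S. Caux, arXiv:1308.4310.

[9] M. Collura, M. Kormos, and P. Calabrese, arXiv:1710.11615.

[10] I. E. Mazets, arXiv:1011.0713; J.-S. Caux *et al.*, arXiv:1711.00873; A. Bastianello, A. De Luca, and R. Vasseur, arXiv:2103.11997.

[11] J. Ginibre and G. Velo, J. Funct. Anal. **32**, 33 (1979); R. Carles, Ann. Henri Poincaré **3**, 757 (2002).

[12] J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, arXiv:math/0301260; for many-boson evolution, M. G. Grillakis and D. Margetis, arXiv:0803.2322.

[13] M. Kowalczyk, Y. Martel, and C. Muñoz, J. Am. Math. Soc. **30**, 769 (2017).

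[14] D. Lundholm, F. Portmann, and J. P. Solovej, arXiv:1402.4463.

[15] L. Pitaevskii and S. Stringari, J. Low Temp. Phys. **85**, 377 (1991).

[16] L. Piroli, B. Pozsgay, and E. Vernier, arXiv:1709.04796.

[17] S. Ghosh and Y. Peres, Duke Math. J. **166**, 1789 (2017).

[18] B. Simon, J. Funct. Anal. **28**, 377 (1978).

[19] M. Girardeau, J. Math. Phys. **1**, 516 (1960).

[20] A. S. Holevo, Probl. Inf. Transm. **9**, 177 (1973).

[21] For this use of the Golden–Thompson inequality, see R. L. Frank and E. H. Lieb, Ann. Henri Poincaré **13**, 1711 (2012).
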